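\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\title{Completely metrisable groups have open amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
We prove Rosendal's conjecture that, if a completely metrisable group splits non-trivially as $A*_CB$, then $A$, $B$ and $C$ are open subgroups. More generally, for an arbitrary isometric action of a \v Cech-complete group on a Gromov hyperbolic space, we show that the stable translation length is continuous unless its values are dense in $[0,\infty)$.
\end{abstract}

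\maketitle
\tableofcontents

\section{Introduction}
A complete group topology allows one to solve infinite systems of equations, whereas free constructions carry length functions that tend to forbid such solutions. This tension lies behind many automatic continuity theorems, of which the following is the model.

\begin{thm}[R. M. Dudley \cite{dudley}]
Every homomorphism from a completely metrisable or locally compact Hausdorff group to a free group has open kernel.
\end{thm}

C. Rosendal \cite{rosendal} studied the corresponding problem for amalgams. In his terminology, a topological group $G$ has {\em property (OA)} if $A$, $B$ and $C$ are open in every decomposition $G=A*_CB$ with $A\neq G\neq B$. Locally compact groups have this property by a theorem of R. Alperin \cite{alperin}, which rests on their structure theory. Rosendal showed that a completely metrisable group has property (OA) exactly when the {\em amplitude} $\|g\|=\min_z d(z,gz)$ is continuous for each of its actions without inversion on a tree, and he verified this in the following case.

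\begin{thm}[C. Rosendal \cite{rosendal}]
A completely metrisable group has property (OA) provided that the elements generating finite or non-discrete subgroups are dense in some non-empty open set.
\end{thm}

He conjectured that the density hypothesis is unnecessary (Conjecture 1.6 in \cite{rosendal}). K. Slutsky \cite{slutsky} settled the case $C=\{1\}$ by showing that a homomorphism from a completely metrisable group to a free product has open kernel unless its image is conjugate into a factor. Later, O. Bogopolski and S. M. Corson \cite{bc} treated homomorphisms to groups acting acylindrically and coboundedly on hyperbolic spaces, and proved that some identity neighbourhood is mapped to elliptic elements. Applied to trees, both results restrict the stabilisers of long segments.

We shall prove the conjecture in full. The argument applies to all {\em \v Cech-complete} groups, that is, Hausdorff topological groups that are $G_\delta$ in some compactification. These include the completely metrisable and the locally compact groups, so we also obtain Alperin's theorem without structure theory. No action in this paper is assumed to be continuous.

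\begin{thm}\label{trees}
Let $G$ be a \v Cech-complete group acting without inversion on a tree. Then
\begin{enumerate}
\item the amplitude $\|\cdot\|\colon G\to\N$ is continuous,
\item $G$ has an open subgroup each of whose elements fixes a vertex,
\item $G$ fixes an end, or some vertex has an open stabiliser,
\item if $G$ fixes no end and preserves no proper subtree, then all vertex and edge stabilisers are open.
\end{enumerate}
\end{thm}

\begin{cor}\label{OA}
Every \v Cech-complete group, and in particular every completely metrisable group, has property (OA).
\end{cor}

The continuity of the amplitude depends only on the facts that trees are hyperbolic and that non-zero amplitudes are bounded away from $0$. For an isometry $g$ of a metric space with base point $o$, let $\tau(g)=\lim_k d(o,g^ko)/k$ be the {\em stable translation length}, and call $g$ {\em loxodromic} if $\tau(g)>0$. An action on a hyperbolic space is of {\em general type} if there are two loxodromic elements with no common endpoint at infinity.

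\begin{thm}\label{main}
Let $G$ be a \v Cech-complete group acting by isometries on a geodesic Gromov hyperbolic space $X$. Suppose that there is $\eps>0$ such that $\tau(g)\geq\eps$ for all loxodromic $g\in G$. Then $\tau$ is continuous on $G$. If the action is of general type, then moreover $O\cdot o$ is bounded for some identity neighbourhood $O$.
\end{thm}

As $\tau(g^k)=k\tau(g)$, the hypothesis says precisely that $\tau(G)$ is not dense in $[0,\infty)$. It holds for acylindrical actions (Lemma 2.2 in \cite{bowditch}), so for completely metrisable groups Theorem \ref{main} extends the result of \cite{bc} quoted above. It cannot be omitted, even for compact groups acting on $\R$-trees.

Dudley's proof solves equations $x_i=g_ix_{i+1}^{k_i}$ and uses that powers are long. On a general tree this breaks down, since a power of an elliptic element can move $o$ much less than the element itself does. We use instead words of the form
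$$
w(x)=a\,x^p(xc)^q\,b.
$$
For suitable constants we find a set $P\subseteq G$ such that $w$ maps $P$ into itself, lengthens every element of $P$, and sends into $P$ every element that it fails to lengthen. This rules out infinite backward orbits.

Section \ref{background} contains the geometric background. Theorem \ref{main} is proved in Section \ref{actions}, and in Section \ref{further} we deduce Theorem \ref{trees}, Corollary \ref{OA} and some fixed point properties.

\section{Actions on hyperbolic spaces}\label{background}
The material in this section is standard; see \cite{gromov,cdp,ccmt}. We prove the estimates in the form in which they will be used.

\subsection{Hyperbolic spaces}
Let $G$ act by isometries on a geodesic hyperbolic space $X$ with base point $o$. We write $|z|=d(o,z)$ and
$$
(z|z')=\tfrac12\big(|z|+|z'|-d(z,z')\big).
$$
In these expressions an element $g\in G$ stands for the point $go$. So $|g|=|g\inv|$ and $0\leq (g|h)\leq\min\{|g|,|h|\}$. The product $(g\inv|h)$ measures the cancellation in $gh$, since
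\begin{equation}\label{cancel}
\begin{gathered}
|gh|=|g|+|h|-2(g\inv|h),\\
(gh|g)=|g|-(g\inv|h),\qquad ((gh)\inv|h\inv)=|h|-(g\inv|h).
\end{gathered}
\end{equation}
After rescaling the metric, we may assume that the hyperbolicity constant is at most $1$, that is, $(z|z'')\geq\min\{(z|z'),(z'|z'')\}-1$ for all points and every base point. Iterating gives
\begin{equation}\label{hyp}
(z_0|z_k)\geq\min_{i<k}\,(z_i|z_{i+1})-(k-1).
\end{equation}
An equivalent form of hyperbolicity is the four point inequality
\begin{equation}\label{four}
d(z_1,z_2)+d(z_3,z_4)\leq\max\{d(z_1,z_3)+d(z_2,z_4),\,d(z_1,z_4)+d(z_2,z_3)\}+2.
\end{equation}

\begin{lemma}\label{chain}
Suppose that $|g_i|>2r+2$ for $1\leq i\leq k$, where $r\geq0$, and that $(g_i\inv|g_{i+1})\leq r$ for $1\leq i<k$. Then
$$
(g_1\cdots g_k|g_1)\geq|g_1|-r-1\quad\text{and}\quad |g_1\cdots g_k|\geq\sum_{i=1}^k(|g_i|-2r-2).
$$
\end{lemma}

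\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $h=g_2\cdots g_k$, so that $(h|g_2)>r+1$. Since $r\geq(g_1\inv|g_2)\geq\min\{(g_1\inv|h),(h|g_2)\}-1$, we have $(g_1\inv|h)\leq r+1$. Now apply \eqref{cancel}.
\end{proof}

\subsection{Single isometries}
Put $\sigma(g)=|g^2|-|g|=|g|-2(g|g\inv)$. All logarithms are to base $2$.

\begin{lemma}\label{powers}
Let $g\in G$ and $k\geq1$, and let $z$ be the midpoint of a geodesic from $o$ to $go$.
\begin{itemize}
\item[(a)] $\sigma(g)\leq\tau(g)+2$.
\item[(b)] $\tau(g)\leq d(z,gz)\leq\max\{0,\sigma(g)\}+4\leq\tau(g)+6$.
\item[(c)] $(g^k|g)\geq\frac12\min\{|g|,|g^k|\}-2$.
\item[(d)] If $k$ is a power of $2$, then $|g^k|\leq|g|+(k-1)\tau(g)+2\log k$.
\item[(e)] If $k\tau(g)>12$, then $|g^k|\geq|g|+(k-1)\tau(g)-12$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\sigma(g)>2$, then Lemma \ref{chain} with $r=(g|g\inv)$ gives $|g^j|\geq j(\sigma(g)-2)$ for all $j$. Otherwise there is nothing to prove.

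(b) We have $(z|g)=(g\inv z|g\inv)=|g|/2$, and so $(z|g\inv z)\geq\min\{|g|/2,(g|g\inv)\}-2$. Since $d(z,gz)=|g|-2(z|g\inv z)$, the middle inequality follows. The first is the triangle inequality and the last follows from (a).

(c) Write $h=g^k$ and $\mu=\min\{|g|,|h|\}$. If $\sigma(g)>2$, Lemma \ref{chain} gives $(h|g)\geq|g|-(g|g\inv)-1>|g|/2$. So assume that $\sigma(g)\leq2$, whence $(g|g\inv)\geq\mu/2-1$. As $g$ and $h$ commute, \eqref{four} applied to $o,gho,go,ho$ reads
$$
|gh|+|g\inv h|\leq2\max\{|g|,|h|\}+2,
$$
that is, $(h|g)+(h|g\inv)\geq\mu-1$. One of the two terms is thus at least $(\mu-1)/2$. If it is the first, we are done. If it is the second, then $(h|g)\geq\min\{(h|g\inv),(g\inv|g)\}-1\geq\mu/2-2$.

(d) By (a), $|g^{2j}|\leq|g^j|+j\tau(g)+2$. Sum this over $j=1,2,4,\ldots,k/2$.

(e) Let $h=g^k$. Using (a), (c) and \eqref{hyp} along $h,g,g\inv,h\inv$, we find that
$$
2(h|h\inv)\geq\min\{|h|,\,|g|-\tau(g)\}-8.
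$$
Since $\tau(h)>4$, (b) gives $2(h|h\inv)\leq|h|-\tau(h)+4$. The minimum is therefore at most $|h|-\tau(h)+12$, which is less than $|h|$. Hence $|g|-\tau(g)\leq|h|-\tau(h)+12$.
\end{proof}

\subsection{Group actions}\label{classification}
We shall use two consequences of Gromov's classification of actions and of the construction of the Busemann quasicharacter (see Section 3 of \cite{ccmt}).

First, if the action is of general type, then $G$ contains infinitely many loxodromic elements $h_1,h_2,\ldots$ whose pairs of endpoints are disjoint. For $i\neq j$, the products $(h_i^k|h_j^k)$ and $(h_i^{-k}|h_j^{-k})$ are then bounded independently of $k\geq1$.

Secondly, suppose that $G$ contains a loxodromic element but the action is not of general type. Then either $G$ fixes a point $\xi\in\partial X$, or all loxodromic elements have the same two endpoints $\xi,\xi'$ and some element of $G$ exchanges them. The stabiliser $G_\xi$ has index at most $2$, and so it contains all squares as well as all loxodromic elements. Define $\beta\colon G_\xi\to\R$ by $\beta(g)=\tau(g)$ if $g$ is loxodromic with attracting endpoint $\xi$, and $\beta(g)=-\tau(g)$ otherwise. Then $\beta$ is a homogeneous quasimorphism. That is, $\beta(g^k)=k\beta(g)$ for all integers $k$, and there is a constant $\Delta$ with
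$$
|\beta(gh)-\beta(g)-\beta(h)|\leq\Delta\qquad(g,h\in G_\xi).
$$

\section{Actions of \v Cech-complete groups}\label{actions}
\subsection{Discontinuous actions}
We begin with two examples showing that the restrictions in our theorems are needed.

\begin{itemize}
\item A compact metrisable group with an action of general type on an $\R$-tree for which $\tau$ is discontinuous.
\end{itemize}
Extend the $2$-adic valuation to a real valued valuation $\nu$ of $\C$. Then ${\rm SL}_2(\C)$ acts on an $\R$-tree with $\tau(g)=\max\{0,-2\nu({\rm tr}\,g)\}$, and the endpoints of a loxodromic element correspond to its eigenlines (see \cite{ms}). Every identity neighbourhood of ${\rm SU}(2)$ contains elements whose traces are dyadic rationals with arbitrarily large denominators, so $\tau$ is unbounded on it. Conjugating such an element so as to move its pair of eigenlines shows that the action of ${\rm SU}(2)$ is of general type.

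\begin{itemize}
\item An action of $\R$ on a tree with a fixed end and no open vertex stabiliser.
\end{itemize}
This is taken from \cite{rosendal}. Using a Hamel basis, write $\R$ as an increasing union of a sequence of proper subgroups, and let it act on the associated tree of cosets.

\subsection{Infinite systems of equations}
A \v Cech-complete space is a Baire space. It also admits open covers $\mathcal U_1,\mathcal U_2,\ldots$ with the following property: a family of closed sets with the finite intersection property has non-empty intersection if, for each $k$, one of its sets lies in a member of $\mathcal U_k$ (see Section 3.9 of \cite{engelking}). The next lemma is a version of the constructions of G. Higman \cite{higman} and Dudley \cite{dudley}.

\begin{lemma}\label{solve}
Let $G$ be a \v Cech-complete group and $\mathcal W$ a family of continuous maps $G\to G$ such that $1$ is in the closure of $\{w(1)\mid w\in\mathcal W\}$. Then there are $w_i\in\mathcal W$ and $x_i\in G$ with $x_i=w_i(x_{i+1})$ for all $i\geq1$.
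\end{lemma}

\begin{proof}
Let $O_1=G$. Given an open set $O_i\ni1$, choose $w_i\in\mathcal W$ with $w_i(1)\in O_i$. By continuity and regularity, there is an open $O_{i+1}\ni1$ such that $w_i(O_{i+1})\subseteq O_i$ and, for every $j\leq i$, the closure $F_{j,i}$ of $w_j\circ\cdots\circ w_i(O_{i+1})$ lies in a member of each of $\mathcal U_1,\ldots,\mathcal U_i$.

Put $x_{j,i}=w_j\circ\cdots\circ w_i(1)$, so that $x_{j,i}\in F_{j,k}$ whenever $j\leq k\leq i$. Fix a non-principal ultrafilter $\omega$ on $\N$. For each $j$, the closures of the sets $\{x_{j,i}\mid i\in I,\ i\geq j\}$, where $I\in\omega$, have a common point $x_j$ by the property of the covers. Thus $x_j=\lim_{i\to\omega}x_{j,i}$. Passing to the limit in $x_{j,i}=w_j(x_{j+1,i})$ gives $x_j=w_j(x_{j+1})$.
\end{proof}

For the rest of this section, $G$, $X$ and $\eps$ are as in Theorem \ref{main}. We normalise the metric as in Section \ref{background} and assume that $\eps\leq1$.

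\subsection{Actions not of general type}
Here Dudley's equations suffice, much as for the actions on a line treated in \cite{rosendal}.

\begin{prop}\label{elementary}
If the action is not of general type, then $\tau$ is continuous.
\end{prop}

\begin{proof}
We may assume that $G$ contains a loxodromic element. Let $G_\xi$, $\beta$ and $\Delta$ be as in Section \ref{classification}, and recall that $\tau=|\beta|$ on $G_\xi$.

Suppose that every identity neighbourhood contains a loxodromic element. Taking powers, we see that every identity neighbourhood contains some $g$ with $\tau(g)>\Delta$. Apply Lemma \ref{solve} to the maps $x\mapsto gx^k$, where $\tau(g)>\Delta$, $k$ is even and $(k-2)\eps\geq\tau(g)+\Delta$. We obtain elements $x_i=g_ix_{i+1}^{k_i}$, all of which lie in $G_\xi$. If $\tau(x_{i+1})=0$, then $\tau(x_i)\geq\tau(g_i)-\Delta>0$. Otherwise,
$$
\tau(x_i)\geq k_i\tau(x_{i+1})-\tau(g_i)-\Delta\geq2\tau(x_{i+1}).
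$$
So all the $x_i$ are loxodromic and $\tau(x_1)\geq2^i\eps$ for every $i$, which is absurd. Hence $\tau$ vanishes on some identity neighbourhood $O$.

Fix $f$ with $\tau(f)>\Delta$. If $r\notin G_\xi$, then $r$ exchanges the endpoints of $f$, so $\beta(rf\inv r\inv)=\beta(f)$ and $frf\inv r\inv$ is loxodromic. This commutator lies in $O$ when $r$ is close to $1$. Therefore $G_\xi$ is open, and $\tau$ vanishes on its open complement. Finally, let $g\in G_\xi$ and $k\geq1$. For all $h\in G_\xi$ close enough to $g$ we have $g^{-k}h^k\in O$, and hence $|\beta(h)-\beta(g)|\leq\Delta/k$. So $\beta$ is continuous, and so is $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Given a number $t\geq40$, an integer $L\geq3t$ and elements $f_+,f_-,f_0\in G$ whose pairwise Gromov products are at most $t-40$, we call a pair $(s,c)\in G^2$ {\em admissible} if
$$
|s|,\ |c|\leq L\qquad\text{and}\qquad(s|f_+),\ (s\inv|f_-),\ (c|f_0),\ (c\inv|f_0)\geq3t.
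$$
We first find admissible pairs near the identity, with a bound $L$ that does not depend on the neighbourhood. The use of conjugation to prescribe the two ends of a small element appears, for free products, in \cite{slutsky}.

\begin{lemma}\label{constants}
Suppose that the action is of general type and that $|\cdot|$ is unbounded on every identity neighbourhood. Then $t,L,f_+,f_-,f_0$ can be chosen so that every neighbourhood of $(1,1)$ contains an admissible pair.
\end{lemma}

\begin{proof}
Taking high powers of five loxodromic elements with disjoint pairs of endpoints, we find $r\geq0$ and $f_1,\ldots,f_5\in G$ such that, with $t=r+40$,
$$
|f_i|\geq5t,\qquad(f_i|f_j)\leq r,\qquad(f_i\inv|f_j\inv)\leq r\qquad(i\neq j).
$$
By the Baire category theorem, one of the sets $B_R=\{g\in G\mid |g|\leq R\}$ is somewhere dense. So $B_{2R}\supseteq B_R\inv B_R$ is dense in an identity neighbourhood. Fix $g$ in this neighbourhood with $|g|\geq5t+2R$. Then $1$ is in the closure of $S=g\inv B_{2R}$, and $5t\leq|e|\leq|g|+2R$ for all $e\in S$.

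Let $e\in S$. By \eqref{hyp}, there is at most one index $i$ with $(e|f_i\inv)>r+1$, and likewise for $e\inv$. So at least three of the $f_i$ satisfy $(e^{\pm1}|f_i\inv)\leq r+1$. As there are only finitely many triples, a single triple $f_+,f_-,f_0$ does so for all $e$ in a set $S'\subseteq S$ that still has $1$ in its closure. For $e\in S'$, put
$$
s=f_+\,e\,f_+\inv\,f_-\,e\,f_-\inv,\qquad c=f_0\,e\,f_0\inv.
$$
Lemma \ref{chain}, with $r+1$ in place of $r$, applies to these two products and to their inverses. It shows that the four Gromov products in the definition of admissibility are at least $5t-r-2\geq3t$. Moreover, $|s|$ and $|c|$ are bounded independently of $e$, and $(s,c)\to(1,1)$ as $e\to1$.
\end{proof}

The heart of the proof is the following statement, which does not involve the topology of $G$.

\begin{prop}\label{key}
Given $t,L,f_+,f_-,f_0$, there are positive integers $m,n,p,q$ and a set $P\subseteq G$ such that, for every admissible pair $(s,c)$, the map
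$$
w(x)=s^n\,x^p(xc)^q\,s^m
$$
has the following properties.
\begin{itemize}
\item[(A)] For every $x\in G$, we have $w(x)\in P$ or $|w(x)|\geq|x|+1$.
\item[(B)] For every $x\in P$, we have $w(x)\in P$ and $|w(x)|\geq|x|+1$.
\end{itemize}
\end{prop}

We set up the notation for the proof and then isolate two lemmas. Put
$$
T=5L,\qquad m=2T,\qquad\lambda=2L/\eps,
$$
and let $Q\geq\lambda+1$ be a power of $2$. For $p$ a power of $2$, define
$$
q=Qp,\qquad E=5L+4\log q,\qquad n=E+2T+2Lm,\qquad D=L(m+n)+T.
$$
Since $D$ grows only logarithmically with $p$, we can fix $p$ so that $p\eps\geq4D$. For every loxodromic $g$, Lemma \ref{powers}(e) then applies with $k=p$ and $k=q$, and
\begin{equation}\label{large}
(p-1)\tau(g)-E\geq\tfrac12p\tau(g)\geq2D.
\end{equation}
Finally, let
$$
P=\big\{x\in G\;\big|\;|x|\geq T,\text{ and }(x|f_+)\geq t\text{ or }(x\inv|f_-)\geq t\big\}.
$$

Now fix an admissible pair $(s,c)$ and an element $x\in G$, and write
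$$
a=s^n,\qquad b=s^m,\qquad v=xc,\qquad U=x^p,\qquad V=v^q,\qquad y=UV,
$$
so that $w(x)=ayb$. Note that $|x|$ and $|v|$ differ by at most $L$, and that
\begin{equation}\label{xv}
(x|v)\geq\max\{0,|x|-L\}\geq\tfrac12(|x|-L).
\end{equation}
Applying \eqref{hyp} along $f_+,s,s\inv,f_-$ shows that $(s|s\inv)\leq t-38$. By Lemma \ref{chain}, we have $|s^k|\geq k$ and $(s^k|s),(s^{-k}|s\inv)\geq2t$ for all $k\geq1$. Hence
\begin{equation}\label{ab}
\begin{gathered}
n\leq|a|\leq Ln,\qquad m\leq|b|\leq Lm,\\
(a|f_+),\ (b|f_+),\ (a\inv|f_-),\ (b\inv|f_-)\geq2t-1.
\end{gathered}
\end{equation}

To keep track of directions, let $\Omega$ consist of $f_+,f_-,f_0$ together with $a$, $b$, $c$, $x$, $v$, $U$, $V$, $y$, $ay$, $yb$ and the inverses of these ten elements. Let $\sim$ be the equivalence relation on $\Omega$ generated by the pairs $(g,h)$ with $(g|h)\geq t$. In a tree, this condition says that the geodesics from $o$ to $go$ and to $ho$ agree up to distance $t$. Note that $g\not\sim h$ implies $(g|h)<t$. Since $\Omega$ has at most $23$ elements, \eqref{hyp} shows that distinct equivalent elements have Gromov product at least $t-21$. Thus $f_+$, $f_-$ and $f_0$ lie in three different classes, and
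$$
a\sim b\sim f_+,\qquad a\inv\sim b\inv\sim f_-,\qquad c\sim c\inv\sim f_0.
$$
By \eqref{cancel} we have $(x\inv|c)+(v\inv|c\inv)=|c|\geq3t$, and therefore
\begin{equation}\label{either}
x\inv\sim f_0\qquad\text{or}\qquad v\inv\sim f_0.
\end{equation}

The first lemma says that a long piece of $U$ or of $V$ survives in $y$, unless neither $x$ nor $v$ is loxodromic. Observe that at least one of its three hypotheses always holds.

\begin{lemma}\label{survive}\
\begin{enumerate}
\item If $\tau(x)>2L$ or $\tau(x)>\lambda\tau(v)$, then $(y|U)\geq\frac12p\tau(x)\geq2D$.
\item If $\tau(v)>0$ and $\tau(x)\leq\lambda\tau(v)$, then $(y\inv|V\inv)\geq\frac12p\tau(v)\geq2D$.
\item If $\tau(x)=\tau(v)=0$, then $|y|\leq|x|+E$, and either $|y|\leq E+T$ or $y\sim x$.
\end{enumerate}
If moreover $|x|\geq T$, then $y\sim x$ in case (1) and $y\inv\sim v\inv$ in case (2).
\end{lemma}

\begin{proof}
The letters (a)--(e) refer to Lemma \ref{powers}.

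(1) Assume first that $\tau(x)>2L$. We claim that $(U\inv|V)\leq|x|$. If not, then $|U|,|V|>|x|$, and by (c) and \eqref{xv} each of
$$
(x\inv|U\inv),\qquad(U\inv|V),\qquad(V|v),\qquad(v|x)
$$
is at least $\frac12(|x|-L)-2$. So $(x\inv|x)\geq\frac12(|x|-L)-5$, that is, $\sigma(x)\leq L+10$. By (b), $\tau(x)\leq L+14\leq2L$, a contradiction. The claim and (e) give
$$
(y|U)=|U|-(U\inv|V)\geq|U|-|x|\geq(p-1)\tau(x)-12.
$$
If instead $\lambda\tau(v)<\tau(x)\leq2L$, then $\tau(v)<\eps$, and so $\tau(v)=0$. By (d) and (e),
$$
(y|U)\geq|U|-|V|\geq(p-1)\tau(x)-12-L-2\log q.
$$
In both cases $(y|U)\geq(p-1)\tau(x)-E$, and we conclude by \eqref{large}.

(2) By (d), (e) and the inequality $q\geq(\lambda+1)p$,
$$
(y\inv|V\inv)\geq|V|-|U|\geq(q-1-\lambda p)\tau(v)-12-L-2\log p\geq(p-1)\tau(v)-E,
$$
and we again conclude by \eqref{large}.

(3) Let $z$ and $z'$ be the midpoints of geodesics from $o$ to $xo$ and to $vo$. Using \eqref{xv} and \eqref{hyp} along $z,xo,vo,z'$, we get $(z|z')\geq\frac12(|x|-L)-2$, and so $d(z,z')\leq\frac32L+4\leq2L$. By (b), $d(z,xz)\leq6$ and $d(z',vz')\leq6$, whence $d(z,vz)\leq4L+6$. Applying (d) with $z$ as base point, we obtain
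$$
d(z,yz)\leq d(z,Uz)+d(z,Vz)\leq4L+12+2\log p+2\log q\leq E.
$$
Thus $d(yo,z)\leq|z|+E$. Since $|z|=|x|/2$, it follows that $|y|\leq|x|+E$ and $(y|z)\geq\frac12(|y|-E)$. If $|y|>E+T$, then both $(y|z)$ and $(z|x)=|x|/2$ exceed $T/2$, and so $(y|x)\geq t$.

For the last assertion, suppose that $|x|\geq T$. In case (1) we have $|U|\geq2D\geq T$, so $U\sim x$ by (c), and $y\sim U$. In case (2) we have $|V|\geq T$ and $|v|\geq4L$, so in the same way $y\inv\sim V\inv\sim v\inv$.
\end{proof}

The second lemma describes the effect of the outer constants.

\begin{lemma}\label{outer}
We have $w(x)\in P$ in each of the following cases:
\begin{itemize}
\item[(i)] $|y|\leq E+T$,
\item[(ii)] $y\not\sim f_-$,
\item[(iii)] $|y|\geq D$ and $y\inv\not\sim f_+$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (i) or (ii). We claim that $(a\inv|yb)\leq E+T+2Lm$. This is clear if $|y|\leq E+T+Lm$, since $|b|\leq Lm$. Otherwise (ii) holds and $(yb|y)\geq|y|-|b|\geq t$. Then $yb\sim y\not\sim a\inv$, so that $(a\inv|yb)<t$, proving the claim. By \eqref{cancel} and the choice of $n$, we get $(ayb|a)\geq T$. Hence $|ayb|\geq T$, and $(ayb|f_+)\geq t$ by \eqref{ab}.

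Assume (iii). Then $((ay)\inv|y\inv)\geq|y|-|a|\geq t$, so $(ay)\inv\sim y\inv\not\sim b$. By \eqref{cancel}, we get $((ayb)\inv|b\inv)\geq|b|-t\geq T$. Hence $|ayb|\geq T$, and $((ayb)\inv|f_-)\geq t$ by \eqref{ab}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Call $y$ {\em long} if $|y|\geq|x|+D$. In that case,
$$
|w(x)|\geq|y|-|a|-|b|\geq|x|+T.
$$

Suppose first that $|x|<T$, so that $x\notin P$. In cases (1) and (2) of Lemma \ref{survive} we have $|y|\geq2D$, so $y$ is long. In case (3) we have $|y|\leq E+T$, so $w(x)\in P$ by Lemma \ref{outer}(i).

From now on let $|x|\geq T$. Then $v\sim x$ by \eqref{xv}. We make three observations.

\smallskip
(I) {\em If $x\not\sim x\inv$, then $y$ is long and $y\sim x$.}
Indeed, $(x|x\inv)<t$, so Lemma \ref{powers}(a) gives $\tau(x)\geq|x|-2t-2\geq|x|/2>2L$. By Lemma \ref{survive}(1), we have $y\sim x$ and, as $p\geq8$,
$$
|y|\geq\max\{p|x|/4,\,2D\}\geq|x|+D.
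$$

(II) {\em If $x\not\sim v\inv$, then $y$ is long and $y\inv\sim v\inv$.}
Here $(v|v\inv)<t$, so $\tau(v)\geq|x|-L-2t-2\geq|x|/2$. Thus $\tau(x)\leq|x|\leq\lambda\tau(v)$, and we conclude in the same way from Lemma \ref{survive}(2).

\smallskip
(III) {\em If $x\sim x\inv\sim v\inv$, then $w(x)\in P$.}
By \eqref{either}, all three elements are equivalent to $f_0$. So Lemma \ref{survive} shows that either $|y|\leq E+T$, or $y\sim f_0$, or else $|y|\geq2D$ and $y\inv\sim f_0$. In each case Lemma \ref{outer} applies.

\smallskip
These observations prove (A). For (B), let $x\in P$, so that $x\sim f_+$ or $x\inv\sim f_-$. In view of \eqref{either}, at least one of the following four situations occurs.
\begin{itemize}
\item $x\sim f_+$ and $x\inv\sim f_0$. Then (I) applies and $y\sim f_+$.
\item $x\sim f_+$ and $v\inv\sim f_0$. Then (II) applies and $y\inv\sim f_0$.
\item $x\inv\sim f_-$, $v\inv\sim f_0$ and $x\sim f_0$. Then (I) applies and $y\sim f_0$.
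\item $x\inv\sim f_-$, $v\inv\sim f_0$ and $x\not\sim f_0$. Then (II) applies and $y\inv\sim f_0$.
\end{itemize}
In each of them $y$ is long, and $w(x)\in P$ by Lemma \ref{outer}(ii) or (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{elementary}, we may assume that the action is of general type. Suppose that $|\cdot|$ is unbounded on every identity neighbourhood. Choose $t,L,f_+,f_-,f_0$ by Lemma \ref{constants}, and let $\mathcal W$ be the family of maps $w$ given by Proposition \ref{key} as $(s,c)$ ranges over the admissible pairs. The exponents do not depend on the pair, so the elements $w(1)=s^nc^qs^m$ come arbitrarily close to $1$. Lemma \ref{solve} therefore provides $w_i\in\mathcal W$ and $x_i\in G$ with $x_i=w_i(x_{i+1})$.

If $x_i\in P$ for infinitely many $i$, then (B) shows that $x_i\in P$ and $|x_i|\geq|x_{i+1}|+1$ for all $i$. Otherwise $x_i\notin P$ for all large $i$, and (A) shows that $|x_i|\geq|x_{i+1}|+1$ for all large $i$. Both conclusions are impossible, since $|x_i|\geq0$.

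So there are an identity neighbourhood $O$ and a constant $R$ with $|g|\leq R$ for all $g\in O$. Let $g\in G$ and $k\geq1$. If $h$ is close enough to $g$, then $h^k\in g^kO$ and $h^{2k}\in g^{2k}O$, whence $|\sigma(h^k)-\sigma(g^k)|\leq2R$. By Lemma \ref{powers}(b), $\tau$ differs from $\max\{0,\sigma\}$ by at most $4$. Therefore $|\tau(h)-\tau(g)|\leq(2R+8)/k$, and $\tau$ is continuous.
\end{proof}

\section{Trees, amalgams and further results}\label{further}
For an automorphism $g$ without inversion of a tree, the amplitude $\|g\|$ equals $\tau(g)$. It vanishes exactly when $g$ is {\em elliptic}, that is, when the subtree $X_g$ of fixed vertices is non-empty. We need two classical facts. By Serre's Lemma (Section I.6.5 of \cite{serre}), $X_g$ meets $X_h$ whenever $g$, $h$ and $gh$ are elliptic. By a lemma of J. Tits (Lemma 1.6 in \cite{tits}), if the members of a family of subtrees meet pairwise, then either they have a common vertex or there is a half-line of which each contains a tail. With these, (2) and (3) of Theorem \ref{trees} follow from (1) by arguments from \cite{alperin,rosendal}, which we recall.

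\begin{proof}[Proof of Theorem \ref{trees}]
The geometric realisation of the tree is a geodesic hyperbolic space on which $\tau$ is integer valued. So (1) follows from Theorem \ref{main}.

By (1), there is an open set $N\ni1$ such that $N^2$ consists of elliptic elements. The subtrees $X_g$ with $g\in N$ meet pairwise. Hence either the open subgroup $H=\langle N\rangle$ fixes a vertex, or there is a half-line $\ell$ such that every element of $H$ fixes a tail of $\ell$ pointwise. This proves (2).

For (3), we may assume that the second alternative holds and that some $g\in G$ moves the end determined by $\ell$. Every element of the open subgroup $H\cap gHg\inv$ fixes tails of both $\ell$ and $g\ell$, and so fixes each vertex of the line joining the two ends.

Finally, an element that fixes two vertices fixes the geodesic between them. So the vertices with open stabiliser, if there are any, span an invariant subtree. Thus (4) follows from (3).
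\end{proof}

\begin{proof}[Proof of Corollary \ref{OA}]
Let $G=A*_CB$ with $A\neq G\neq B$, so that $C$ is a proper subgroup of both $A$ and $B$. On the Bass--Serre tree, $G$ fixes no vertex and is transitive on unoriented edges, so it preserves no proper subtree. The stabiliser of a vertex fixes none of the edges at that vertex, so $G$ fixes no end. By Theorem \ref{trees}(4), the stabilisers $A$, $B$ and $C$ are open.
\end{proof}

The same proof applies to the Bass--Serre tree of an HNN extension and gives the following.

\begin{cor}
If a \v Cech-complete group is an HNN extension of a subgroup $A$ along an isomorphism between two proper subgroups of $A$, then $A$ and these two subgroups are open.
\end{cor}

A group has {\em property (FA')} if all its elements are elliptic in every action without inversion on a tree. D. Macpherson and S. Thomas \cite{mt} established this for Polish groups with a comeagre conjugacy class. Rosendal \cite{rosendal} observed that his conjecture would yield it for completely metrisable groups that are connected or have a dense conjugacy class. We obtain somewhat more.

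\begin{cor}
Let $G$ be a \v Cech-complete group.
\begin{enumerate}
\item If $G$ is connected or has a dense conjugacy class, then, for every isometric action of $G$ on a geodesic hyperbolic space, $\tau(G)$ is either $\{0\}$ or dense in $[0,\infty)$.
\item If $G$ has no proper open subgroup or has a dense conjugacy class, then $G$ has property (FA').
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $\tau(G)$ is not dense, it omits some interval $(0,\eps)$, and $\tau$ is continuous by Theorem \ref{main}. If $G$ is connected, then $\tau(G)$ is an interval containing $0$ and so equals $\{0\}$. If $G$ has a dense conjugacy class, then the class function $\tau$ is constant and hence zero.

(2) The first case follows from Theorem \ref{trees}(2), and the second from (1).
\end{proof}

\end{document}
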